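\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{Ind}

\begin{document}

\title[A short proof of scalar curvature decay]{A short proof of scalar curvature decay on uniformly contractible manifolds with finite asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

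\begin{abstract}
Wang, Xie and Yu proved that the scalar curvature of a uniformly contractible manifold with finite asymptotic dimension decays at a rate governed by its contractibility radius and its covering data. In this paper, we give a short proof of their theorem from the Lichnerowicz formula and the index theorem on closed manifolds. The proof needs neither controlled $K$-theory nor operator algebras. It yields an explicit rate and removes the assumption of bounded geometry. The main point is to multiply the manifold by a framed submanifold of a large Euclidean space, and to apply to the product a scalar curvature estimate whose constant does not depend on the dimension.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold that is large in all directions is expected to have points of small scalar curvature. Gromov \cite{Gromov18} gave a quantitative instance of this principle: for a complete metric on $T^n\times\R^2$, the infimum of the scalar curvature over a ball of large radius $R$ is at most of order $R^{-2}$. Zeidler \cite{Zeidler22} obtained inequalities of this kind with the Dirac operator. For uniformly contractible manifolds with bounded geometry and finite asymptotic dimension, Yu \cite{Yu} had ruled out uniformly positive scalar curvature, and Wang, Xie and Yu \cite[Theorem 1.1]{WXY} strengthened this to a decay estimate. The purpose of this article is to give a short proof of their theorem, in the following form.

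\begin{theorem}\label{thm:main}
Let $\fR,\fD\colon\R_{\geqslant0}\to\R_{\geqslant0}$ be non-decreasing functions and $m\geqslant 0$ an integer. There is a non-decreasing function $F\colon\R_{\geqslant0}\to\R_{\geqslant0}$, tending to infinity, with the following property. If a complete Riemannian manifold $X$ is uniformly contractible with contractibility radius $\fR$ and has asymptotic dimension $\leqslant m$ with diameter control $\fD$, then its scalar curvature $k$ satisfies
\[
\inf_{x\in B(x_0,R)}k(x)\leqslant\frac1{F(R)}\qquad\text{for all }x_0\in X\text{ and }R>0.
\]
\end{theorem}

Here $X$ is connected and has no boundary, $B(x,r)$ is the open ball, and $1/0=\infty$. The first hypothesis means that every ball $B(x,r)$ contracts to a point inside $B(x,\fR(r))$. Enlarging $\fR$, we assume throughout that $\fR(r)\geqslant r$. The second means that for each $r>0$ the manifold is covered by sets $U_i$ of diameter at most $\fD(r)$, with no ball of radius $r$ meeting more than $m+1$ of them. In \cite{WXY}, the manifold is also assumed to have bounded geometry. We shall not need this.

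We deduce Theorem \ref{thm:main} from an explicit inequality. Set
\begin{equation}\label{eq:rho}
\fS(t)=2\fR(3t)\quad\text{and}\quad\rho(r)=3\,\fS^m\big(2\fD(r)+2r\big),
\end{equation}
where $\fS^m$ is the $m$-th iterate of $\fS$.

\begin{theorem}\label{thm:explicit}
Let $X$ be as in Theorem $\ref{thm:main}$. For all $x_0\in X$ and $r>0$, we have
\[
\inf_{x\in B(x_0,\rho(r))}k(x)\leqslant\frac{4\pi^2(m+1)^2}{r^2}.
\]
\end{theorem}

Two consequences noted in \cite{WXY} can be read off at once. For each $\varepsilon>0$ the set $\{k<\varepsilon\}$ is a net in $X$, since $\rho$ does not involve $x_0$. If $\fR$ and $\fD$ are linear, then so is $\rho$, and the decay is quadratic.

The proof in \cite{WXY} rests on the fact that every $K$-theory class of an $m$-dimensional simplicial complex has a representative whose Lipschitz constant is bounded in terms of $m$. That fact is obtained by building a Lipschitz controlled $K$-theory, with its own exact sequences, Bott periodicity and Mayer--Vietoris sequence, and it is combined with a quantitative index pairing defined through the localization algebra. The later papers \cite{GuoYu,WXYZ} rely on the same fact. Our proof uses none of this. Its only analytic ingredient is the following estimate, which we prove in Section \ref{sec:estimate}.

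\begin{proposition}\label{prop:estimate}
Let $M$ be a compact Riemannian spin manifold with boundary, of even dimension $N\geqslant2$ and with scalar curvature $k_M$. Let $\delta,L>0$, and let $\Phi=(\Phi_1,\dots,\Phi_N)\colon M\to\R^N$ be a smooth map such that
\[
|\Phi|>\delta\text{ on }\partial M,\qquad\deg(\Phi,0)\neq0,\qquad\sum_{i=1}^N|d\Phi_i|\leqslant L\text{ on }M.
\]
Then $\min_M k_M\leqslant(\pi L/\delta)^2$.
\end{proposition}

Our strategy is as follows. Bump functions of the sets $U_i$ give a map $f$ from a ball $B$ about $x_0$ to some $\R^N$, with $\sum_i|df_i|$ at most about $(m+1)/r$. Uniform contractibility gives a map $G$ from the $\frac12$-neighborhood of $f(B)$ back to $X$, such that $G\circ f$ has degree one over $x_0$. We take $W=G^{-1}(x_0)$ and apply Proposition \ref{prop:estimate} to
\[
\Phi\colon B\times W\to\R^N,\qquad\Phi(x,w)=f(x)-w.
\]
We have no control over $N$, the derivatives of $G$, or the geometry of $W$, and none is needed. The proposition does not involve $N$, and the contribution of $W$ disappears when its metric is scaled up.

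The closest earlier work is that of Dranishnikov \cite{Dra99,Dra03}, who points to a remark of Gromov \cite[p.~183]{Gromov96} as a precursor. The idea of mapping a Euclidean neighborhood back to $X$ through a nerve, taking a regular fiber and stretching it is his \cite[Section 2]{Dra99}. He uses it to produce contracting maps from $X\times\R^N$ to spheres. To keep $N$ independent of the scale, he first embeds $X$ in a nonpositively curved manifold by way of a product of trees. When $N$ grows with the scale, \cite{Dra99} leaves open whether such maps obstruct positive scalar curvature. Working on $B\times W$ with Proposition \ref{prop:estimate} lets $N$ be arbitrary, so that one cover at one scale suffices. The map $f(x)-w$ is the flat case of a construction of Gromov--Lawson \cite[Section 13]{GL}; see also Connes--Gromov--Moscovici \cite{CGM}. The proof of Proposition \ref{prop:estimate} adapts known techniques: the use of a potential on a double is taken from Cecchini \cite{Cecchini}, the tangent profile from Zeidler \cite{Zeidler20}, and a Clifford-valued potential with this profile appears in the proof of the cube inequality by Wang--Xie--Yu \cite{WXYcube}.

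We remark that recent preprints of OpenAI \cite{OAI} and of Ma--Wang--Xie--Yu--Zhu \cite{MWXYZ} obtain, respectively, a Urysohn width bound and the vanishing of higher $\widehat A$-genera from a global positive lower bound on scalar curvature, with no hypothesis on asymptotic dimension. The latter also employs an auxiliary stably parallelizable manifold. These deeper results require substantial nonlinear analysis and are not used here.

The paper has three further sections. In Section \ref{sec:prelim}, we state the classical facts that we quote. In Section \ref{sec:estimate}, we prove Proposition \ref{prop:estimate}. In Section \ref{sec:decay}, we construct $f$ and $G$ and prove Theorems \ref{thm:explicit} and \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and recall some standard facts from differential topology and spin geometry. See \cite{Hirsch,LM} for background.

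\subsection{Degree and smoothing}\label{subsec:degree}
Let $\varphi\colon Y\to Z$ be a continuous map between oriented manifolds of equal dimension. If $\varphi^{-1}(z)$ is a compact subset of the interior of $Y$, then the degree $\deg(\varphi,z)$ is defined. It is unchanged by restriction to a neighborhood of $\varphi^{-1}(z)$, and by homotopies during which the preimage of $z$ stays in a compact subset of the interior. If $\varphi$ is smooth and $z$ is a regular value, it is the signed number of preimages of $z$.

We also use the smoothing theorem of Greene--Wu \cite[Proposition 2.1]{GW}: for each $\varepsilon>0$, a $1$-Lipschitz function on a Riemannian manifold is uniformly within $\varepsilon$ of a smooth function whose differential has norm at most $1+\varepsilon$.

\subsection{The Bott bundle and twisted Dirac operators}\label{subsec:bott}
Let $N\geqslant2$ be even, and let $\Delta=\Delta^+\oplus\Delta^-$ be the complex spinor module of $\R^N$. We let $v\in\R^N$ act on $\Delta$ by an odd self-adjoint operator $\gamma(v)$, linear in $v$, with $\gamma(v)^2=|v|^2$. The \emph{Bott bundle} $E=E^+\oplus E^-$ over $\bS^N=\R^N\cup\{\infty\}$ is obtained by gluing
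\[
\R^N\times(\Delta^+\oplus\Delta^-)\quad\text{to}\quad(\bS^N\setminus\{0\})\times(\Delta^+\oplus\Delta^+)
\]
by the unitary $1\oplus\gamma(v/|v|)$. Interchanging the two summands in the second chart defines an odd self-adjoint involution $\theta$ of $E$ over $\bS^N\setminus\{0\}$. In the first chart, $\theta(v)=\gamma(v/|v|)$. The class $[E^+]-[E^-]$ generates the reduced $K$-theory of $\bS^N$, so $\ch(E^+)-\ch(E^-)$ is a generator of $H^N(\bS^N;\mathbb Z)$; see \cite{ABS} or \cite[Section I.9]{LM}.

Fix a unitary connection on each of $E^\pm$. Let $Y$ be a closed Riemannian spin manifold of dimension $N$ and $u\colon Y\to\bS^N$ a smooth map. Denote by $S$ the spinor bundle of $Y$, by $c$ its Clifford multiplication, and by $\omega$ its grading operator, which is parallel and anticommutes with $c$. The Dirac operator $D$ on $S\otimes u^*E$ is odd for the product grading. The Atiyah--Singer theorem \cite[Section III.13]{LM} computes its graded index:
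\begin{equation}\label{eq:index}
\ind(D)=\int_Y\widehat A(Y)\,u^*\big(\ch(E^+)-\ch(E^-)\big)=\pm\deg u.
\end{equation}
The Lichnerowicz formula \cite[Section II.8]{LM} reads
\begin{equation}\label{eq:lich}
D^2=\nabla^*\nabla+\frac{k_Y}4+\mathcal R,
\end{equation}
where $\mathcal R$ is a self-adjoint bundle endomorphism that vanishes wherever $u^*E$ is flat.

\section{A dimension-free estimate for scalar curvature}\label{sec:estimate}

In this section, we prove Proposition \ref{prop:estimate} by adding a potential to the Dirac operator on the double of $M$.

\begin{proof}[Proof of Proposition $\ref{prop:estimate}$]
Set $\lambda=\pi L/(2\delta)$, and suppose for a contradiction that $k_M>4\lambda^2$ everywhere.

Let $Y$ be the double of $M$, which is a closed spin manifold, and extend the metric of $M$ to $Y$ in any way. Let $K=\{v\in\R^N:|v|\leqslant\delta\}$. The set $\bS^N\setminus K$ contains $\Phi(\partial M)$ and is diffeomorphic to $\R^N$. Hence $\Phi$ extends to a smooth map $u\colon Y\to\bS^N$ that sends $Y\setminus M$ into $\bS^N\setminus K$. Then $u^{-1}(K)$ lies in the interior of $M$, and $\deg u=\deg(\Phi,0)\neq0$. Choose the connections on $E^\pm$ to be the trivial ones of the first chart near $K$, and let $D$ be as in Section \ref{subsec:bott}.

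Let $T>0$ be a number to be chosen below. Since $\arctan(T/\lambda)<\pi/2$, there is a smooth function $\eta$ on $[0,\infty)$ that vanishes near $0$, equals $\arctan(T/\lambda)$ on $[\delta,\infty)$, and satisfies $0\leqslant\eta'\leqslant\pi/(2\delta)=\lambda/L$. The function $h=\lambda\tan\eta$ is then non-decreasing, vanishes near $0$, equals $T$ on $[\delta,\infty)$, and satisfies
\begin{equation}\label{eq:riccati}
Lh'\leqslant\lambda^2+h^2.
\end{equation}
With $h(\infty)=T$, we define a smooth, odd, self-adjoint endomorphism of $S\otimes u^*E$ by
\[
\Psi=h(|u|)\,\omega\otimes\theta(u).
\]
A term of order zero does not change the index, so by \eqref{eq:index} there is a smooth section $\psi\neq0$ with $(D+\Psi)\psi=0$. As $\Psi$ anticommutes with $c$, formula \eqref{eq:lich} gives
\[
(D+\Psi)^2=\nabla^*\nabla+V,\qquad V=\frac{k_Y}4+\mathcal R+h(|u|)^2+\sum_jc(e_j)\nabla_{e_j}\Psi,
\]
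where $\{e_j\}$ is a local orthonormal frame. Thus $\int_Y(|\nabla\psi|^2+\langle V\psi,\psi\rangle)=0$. We reach a contradiction by showing that $V$ is positive definite at every point.

Outside $u^{-1}(K)$, we have $\Psi=T\,\omega\otimes\theta(u)$. Since $Y$ is compact and $\nabla\theta$ is bounded on $\bS^N\setminus K$, it follows that $V\geqslant T^2-CT-C$ there, with $C$ independent of $T$. We choose $T$ so large that this is positive.

Near $u^{-1}(K)$, we have $u=\Phi$, $\mathcal R=0$ and $\Psi=\omega\otimes\gamma(P(\Phi))$, where $P(v)=h(|v|)v/|v|$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_jc(e_j)\nabla_{e_j}\Psi=\sum_{i=1}^Nc(d\Phi_i)\,\omega\otimes\gamma\big((\partial_iP)(\Phi)\big).
\end{equation}
The differential $dP$ vanishes near the origin. At a point of norm $\tau>0$ it is symmetric, with eigenvalues $h'(\tau)$ and $h(\tau)/\tau$. Both are values of $h'$ on $[0,\tau]$, the second by the mean value theorem. So \eqref{eq:riccati} and the monotonicity of $h$ give $L\|dP\|\leqslant\lambda^2+h(\tau)^2$. Since $\sum_i|d\Phi_i|\leqslant L$, the endomorphism \eqref{eq:chain} has norm at most $\lambda^2+h(|\Phi|)^2$. Therefore $V\geqslant k_M/4-\lambda^2>0$ on $u^{-1}(K)$.
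\end{proof}

\section{Decay of scalar curvature under finite asymptotic dimension}\label{sec:decay}

In this section, we prove Theorems \ref{thm:explicit} and \ref{thm:main}. Throughout, $X$ is as in Theorem \ref{thm:main}. We assume $n=\dim X\geqslant1$, since the case of a point is trivial. Closed balls in $X$ are compact by completeness. Every map from a sphere to $X$ lands in a ball and so is null-homotopic. Hence $X$ is contractible, and in particular it is parallelizable and unbounded. We fix an orientation of $X$.

\subsection{Maps into uniformly contractible manifolds}
In this subsection, we record two standard consequences of uniform contractibility (cf.\ the proof of \cite[Lemma 1]{Dra99}).

\begin{lemma}\label{lemma:extend}
Let $Z$ be a regular CW complex, $Z'$ a subcomplex containing all vertices, and $a>0$. Suppose $g\colon Z'\to X$ is continuous and $\diam g(\sigma\cap Z')\leqslant a$ for every closed cell $\sigma$ of $Z$. Then $g$ extends continuously to $Z$ so that $\diam g(\sigma)\leqslant\fS^j(a)$ for every closed $j$-cell $\sigma$.
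\end{lemma}

\begin{proof}
The numbers $a_j=\fS^j(a)$ increase with $j$, so the cells of $Z'$ satisfy the bound. Suppose $g$ has been extended over the $(j-1)$-skeleton. Let $\sigma$ be a $j$-cell not in $Z'$, and $z$ one of its vertices. Every proper face of $\sigma$ contains a vertex of $\sigma$, so $g(\partial\sigma)$ lies within distance $a+a_{j-1}<3a_{j-1}$ of $g(z)$. Hence $g$ extends over $\sigma$ with image in $B(g(z),\fR(3a_{j-1}))$, which has diameter at most $a_j$.
\end{proof}

\begin{lemma}\label{lemma:degree}
If $\varphi\colon X\to X$ is continuous and $C=\sup_xd(\varphi(x),x)$ is finite, then $\deg(\varphi,x_0)=1$ for every $x_0\in X$.
\end{lemma}

\begin{proof}
Triangulate $X$ by simplices of diameter at most $1$. Apply Lemma \ref{lemma:extend}, with $a=2C+1$, to the product complex $X\times[0,1]$ and the map given by the identity and by $\varphi$ on its two ends. We obtain a homotopy from the identity to $\varphi$ that moves no point farther than $\fS^{n+1}(a)$. During this homotopy the preimage of $x_0$ stays in a compact ball.
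\end{proof}

\subsection{From covers to Euclidean space}
In this subsection, we construct the maps $f$ and $G$. Fix $x_0\in X$ and $0<s<r$, and set
\[
a=2\fD(r)+2r,\qquad b=\fS^m(a),\qquad B=B(x_0,3b)=B(x_0,\rho(r)).
\]

\begin{lemma}\label{lemma:maps}
There exist an even integer $N>n$ and smooth maps $f\colon B\to\R^N$ and $G\colon\Omega\to X$, where $\Omega$ is the open $\frac12$-neighborhood of $f(B)$ in $\R^N$, such that
\begin{enumerate}
\item $\sum_{i=1}^N|df_i|\leqslant(m+1)/s$;
\item $d(G(v),x)\leqslant2b$ whenever $x\in B$ and $|v-f(x)|<\frac12$;
\item $x_0$ is a regular value of $G$ and of $G\circ f$, and $\deg(G\circ f,x_0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis, $X$ has a cover $\{U_i\}_{i\in I}$ by non-empty sets of diameter at most $\fD(r)$ such that each set
\[
I(x)=\{i\in I:d(x,U_i)<r\},\qquad x\in X,
\]
has at most $m+1$ elements. Choose smooth functions $f_i\colon X\to[0,1]$ with
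\[
f_i=1\text{ on }U_i,\qquad f_i(x)=0\text{ if }i\notin I(x),\qquad|df_i|\leqslant1/s.
\]
As $s<r$, such functions are obtained by smoothing $d(\cdot,U_i)$ as in Section \ref{subsec:degree} and composing with a cutoff function. A bounded set is covered by finitely many balls of radius $r$, so it meets only finitely many $U_i$. Hence all but finitely many $f_i$ vanish on any given bounded set, and $f=(f_i)\colon X\to\ell^2(I)$ is continuous. Since $X$ is unbounded, $I$ is infinite. So $f(B)$ lies in a coordinate subspace $\R^N\subset\ell^2(I)$ with $N$ even and $N>n$. Part (1) holds because $df_i$ vanishes wherever $f_i$ does.

Let $\sN$ be the simplicial complex whose simplices are the non-empty subsets of the sets $I(x)$. It has dimension at most $m$. Write $[i]$ for its vertices and $\sigma(x)$ for the simplex spanned by $I(x)$. Pick a point $g([i])\in U_i$ for each $i$. If $i\in I(x)$, then $d(g([i]),x)\leqslant\fD(r)+r=a/2$. By Lemma \ref{lemma:extend}, $g$ extends to a map $g\colon\sN\to X$ under which every simplex has image of diameter at most $b$. Therefore
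\begin{equation}\label{eq:g}
d(g(z),x)\leqslant b+a/2\leqslant 3b/2\qquad\text{for all }x\in X\text{ and }z\in\sigma(x).
\end{equation}

Now suppose $v\in\ell^2(I)$ and $|v-f(x)|<\frac12$ for some $x\in X$. Then $v_i>\frac12$ whenever $x\in U_i$, and $v_i<\frac12$ whenever $i\notin I(x)$. Thus
\[
p(v)=\frac{\sum_i\max\{v_i-\frac12,0\}\,[i]}{\sum_i\max\{v_i-\frac12,0\}}
\]
is a well-defined point of $\sigma(x)$. The formula does not involve $x$, and it defines a continuous map $p$ from the open $\frac12$-neighborhood of $f(X)$ to $\sN$. By \eqref{eq:g}, the map $G_0=g\circ p$ satisfies
\begin{equation}\label{eq:G0}
d(G_0(v),x)\leqslant3b/2\qquad\text{whenever }x\in X\text{ and }|v-f(x)|<\tfrac12.
\end{equation}
In particular $\deg(G_0\circ f,x_0)=1$, by Lemma \ref{lemma:degree}.

We now restrict $f$ to $B$ and $G_0$ to $\Omega\subset\R^N$. By Whitney's approximation theorem, a homotopy moving each point less than $b/4$ takes $G_0$ to a smooth map $G_1$. By Sard's theorem, $G_1$ and $G_1\circ f$ have a common regular value $y\in B(x_0,b/8)$. Let $G$ be the result of composing $G_1$ with an isotopy of $X$, supported in this ball, that carries $y$ to $x_0$. By \eqref{eq:G0}, part (2) holds for every map in the homotopy from $G_0$ to $G$. When this homotopy is composed with $f$, the preimage of $x_0$ therefore stays in the compact set $\{x:d(x,x_0)\leqslant2b\}\subset B$. This gives part (3).
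\end{proof}

\subsection{Proof of the decay estimate}
In this subsection, we apply Proposition \ref{prop:estimate} to the product of $B$ with a fiber of $G$.

\begin{proof}[Proof of Theorem $\ref{thm:explicit}$]
Let $f$ and $G$ be as in Lemma \ref{lemma:maps}. The fiber $W=G^{-1}(x_0)$ is a submanifold of $\R^N$ of dimension $N-n$. The differential $dG$ identifies its normal spaces with $T_{x_0}X$, which gives isomorphisms
\begin{equation}\label{eq:split}
\R^N\cong T_{x_0}X\oplus T_wW
\end{equation}
depending smoothly on $w\in W$. We orient $W$ so that they preserve orientation. The $N$-dimensional manifold $B\times W$ is stably parallelizable, hence spin. Define
\[
\Phi\colon B\times W\to\R^N,\qquad\Phi(x,w)=f(x)-w.
\]
Given $0<\delta<\frac12$, choose a regular value $\delta'\in(\delta,\frac12)$ of $|\Phi|$ and set $M=\{|\Phi|\leqslant\delta'\}$. This is a spin manifold with boundary, and $|\Phi|>\delta$ on $\partial M$.

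We first check that $M$ is compact. If $(x,w)\in M$, then part (2) of Lemma \ref{lemma:maps} gives $d(x_0,x)=d(G(w),x)\leqslant2b$. So $M$ is the image, under the map $(x,v)\mapsto(x,f(x)-v)$, of the compact set
\[
\big\{(x,v)\in B\times\R^N: d(x,x_0)\leqslant2b,\ |v|\leqslant\delta',\ G(f(x)-v)=x_0\big\}.
\]

Next we compute the degree. The zeros of $\Phi$ are the pairs $(x,f(x))$ with $G(f(x))=x_0$. At such a pair, the differential of $\Phi$ is, in terms of \eqref{eq:split},
\[
\begin{pmatrix}d(G\circ f)&0\\ *&-\mathrm{id}\end{pmatrix}\colon T_xX\oplus T_wW\to T_{x_0}X\oplus T_wW.
\]
By part (3) of Lemma \ref{lemma:maps}, it follows that $0$ is a regular value of $\Phi$ and
\[
\deg(\Phi,0)=(-1)^{N-n}\deg(G\circ f,x_0)=\pm1.
\]

Finally, give $W$ the metric induced from $\R^N$ multiplied by $t^2$, where $t>0$, and give $M$ the restriction of the product metric. As $M$ is compact, there is a constant $C$ independent of $t$ such that $k_M\geqslant\inf_Bk-Ct^{-2}$. Moreover $|d\Phi_i|\leqslant|df_i|+t^{-1}$ for each $i$. By part (1) of Lemma \ref{lemma:maps} and Proposition \ref{prop:estimate},
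\[
\inf_Bk-\frac C{t^2}\leqslant\frac{\pi^2}{\delta^2}\Big(\frac{m+1}s+\frac Nt\Big)^2.
\]
Letting $t\to\infty$, we obtain $\inf_Bk\leqslant\pi^2(m+1)^2/(\delta s)^2$. The ball $B$ depends on neither $\delta$ nor $s$, so the theorem follows by letting $\delta\to\frac12$ and $s\to r$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
With $\rho$ as in \eqref{eq:rho} and $\sup\emptyset=0$, set
\[
F(R)=\frac{\sup\{r^2:r>0,\ \rho(r)\leqslant R\}}{4\pi^2(m+1)^2}.
\]
This function depends only on $\fR$, $\fD$ and $m$, and it is non-decreasing. It is finite because $\rho(r)\geqslant r$, and it tends to infinity because each $\rho(r)$ is finite. By Theorem \ref{thm:explicit}, we have $\inf_{B(x_0,R)}k\leqslant4\pi^2(m+1)^2/r^2$ for every $r>0$ with $\rho(r)\leqslant R$. Taking the infimum over these $r$ gives $\inf_{B(x_0,R)}k\leqslant1/F(R)$.
\end{proof}

\begin{thebibliography}{99}

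\bibitem{ABS} M.~F. Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem{Cecchini} S.~Cecchini, \emph{A long neck principle for Riemannian spin manifolds with positive scalar curvature}, Geom. Funct. Anal. \textbf{30} (2020), 1183--1223.

\bibitem{CGM} A.~Connes, M.~Gromov and H.~Moscovici, \emph{Group cohomology with Lipschitz control and higher signatures}, Geom. Funct. Anal. \textbf{3} (1993), 1--78.

\bibitem{Dra99} A.~N. Dranishnikov, \emph{On large scale properties of manifolds}, arXiv:math/9912062.

\bibitem{Dra03} A.~N. Dranishnikov, \emph{On hypersphericity of manifolds with finite asymptotic dimension}, Trans. Amer. Math. Soc. \textbf{355} (2003), 155--167.

\bibitem{GW} R.~E. Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

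\bibitem{Gromov96} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional analysis on the eve of the 21st century, Vol.~II, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

\bibitem{Gromov18} M.~Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{GL} M.~Gromov and H.~B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{GuoYu} H.~Guo and G.~Yu, \emph{Covering complexity, scalar curvature, and quantitative $K$-theory}, arXiv:2203.15003.

\bibitem{Hirsch} M.~W. Hirsch, \emph{Differential topology}, Grad. Texts in Math. 33, Springer, 1976.

\bibitem{LM} H.~B. Lawson, Jr. and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{MWXYZ} Q.~Ma, J.~Wang, Z.~Xie, G.~Yu and B.~Zhu, \emph{Positive scalar curvature and higher $\widehat A$-genera}, arXiv:2612.11678.

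\bibitem{OAI} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint, 2026, github.com/openai/math.

\bibitem{WXY} J.~Wang, Z.~Xie and G.~Yu, \emph{Decay of scalar curvature on uniformly contractible manifolds with finite asymptotic dimension}, Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2101.11584.

\bibitem{WXYcube} J.~Wang, Z.~Xie and G.~Yu, \emph{A proof of Gromov's cube inequality on scalar curvature}, arXiv:2105.12054.

\bibitem{WXYZ} J.~Wang, Z.~Xie, G.~Yu and B.~Zhu, \emph{Filling radius, quantitative $K$-theory and positive scalar curvature}, arXiv:2311.15347.

\bibitem{Yu} G.~Yu, \emph{The Novikov conjecture for groups with finite asymptotic dimension}, Ann. of Math. (2) \textbf{147} (1998), 325--355.

\bibitem{Zeidler20} R.~Zeidler, \emph{Width, largeness and index theory}, SIGMA \textbf{16} (2020), Paper No.~127.

\bibitem{Zeidler22} R.~Zeidler, \emph{Band width estimates via the Dirac operator}, J. Differential Geom. \textbf{122} (2022), 155--183.

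\end{thebibliography}

\end{document}
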